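\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gammae}{\Gamma_{\!e}}
\newcommand{\Gammah}{\Gamma_{\!h}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title{The Cardy limit of supersymmetric indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Pietro and Komargodski \cite{DK} predicted the growth, as $p,q\to1$, of
the elliptic hypergeometric integral attached to a supersymmetric gauge
theory. Ardehali \cite{A1,A2} found that the prediction depends on the
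minimum of a piecewise linear function on the maximal torus, and asked
whether positivity of this function near the origin forces it to be
nonnegative everywhere. We show that this is so, for every semisimple group
and all matter representations, when the $R$-charges are at most $1$, and
that it fails in general. Under the same hypothesis, the normalized index
tends to the corresponding hyperbolic integral whenever that integral
converges absolutely, and a non-chiral theory has the predicted growth if and
only if the sum of the positive roots lies in an explicit zonotope. We also
find the asymptotics of every non-chiral index up to exponentially small
relative error, and disprove Ardehali's conjectural formula for general
theories.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DO}, Dolan and Osborn identified the index of a four-dimensional
supersymmetric gauge theory with an elliptic hypergeometric integral. It was
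soon argued \cite{DSV,GY,Imamura} that as the two nomes tend to $1$, such an
integral reduces to a hyperbolic one, the partition function of the theory on
a squashed three-sphere. Di Pietro and Komargodski \cite{DK} then predicted
that the divergent factor in this reduction is given by a universal ``Cardy
formula'', involving only the anomaly $\Tr R$. For three families of
integrals, of types $A_n$ and $BC_n$, a limit of this kind had already been
proved by Rains \cite{Rains}, who located the maximum of the integrand by
means of inequalities derived from an elliptic determinant.

Ardehali \cite{A1,A2} extended this analysis to general theories. The size of
the integrand is governed by a piecewise linear function $L$ on the maximal
torus, which he called the Rains function. The hyperbolic integral sees only
the germ of $L$ at the origin, while the Cardy formula for a non-chiral
theory holds precisely when $L\ge0$ on the whole torus. The minimum of $L$
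was found case by case, and the absence of any general theorem about it is
pointed out in \cite[\S1]{A2}. In particular, it was asked in \cite{A1}
whether a Rains function that is positive near the origin must be nonnegative
everywhere; in other words, whether convergence of the hyperbolic integral is
enough for the Cardy formula. Our purpose here is to answer this question,
and to give a general solution of the minimization problem for $R$-charges at
most $1$.

We work throughout in the setting of \cite{A2}: the group is semisimple, the
nomes are real, and the $R$-charges are subject only to anomaly cancellation.
For chiral theories in which $L$ has a minimum outside the centre of the
group, we obtain an upper bound but not the asymptotics.

The paper is arranged as follows. Section 2 defines the integrals, and
derives the estimates we need from Narukawa's product formula
\cite{Narukawa}, in the form given in \cite{Rains}.

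Section 3 contains the inequalities. Anomaly cancellation allows us to
replace the periodic function out of which $L$ is built by a convex one, and
on the fundamental alcove the contribution of the roots then becomes linear.
It follows that the answer to Ardehali's question is yes whenever $R$-charges
greater than $1$ occur only on weights in the convex hull of the roots
(Theorem \ref{thm:local}). If no charged field has $R$-charge greater than
$1$, then $L$ is convex on the alcove. Its sign, and the dimension of its
zero set when it is nonnegative, can then be read off from the position of a
single vector relative to a zonotope, and its minimum is the value of a
linear program (Theorem \ref{thm:zonotope}).

Section 4 deals with hyperbolic limits. Given the inequalities, the
localization argument of \cite{Rains} shows that for all of these theories,
chiral or not, the normalized index converges exponentially fast to the
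hyperbolic integral as soon as the latter converges absolutely (Corollary
\ref{cor:limit}).

Section 5 treats arbitrary non-chiral theories. Here $\log I$ was determined
up to a bounded error in \cite{A2}. We show that, after removal of an
explicit exponential factor, the index is a polynomial in the temperature
plus an exponentially small error (Theorem \ref{thm:poly}). Decompositions of
the index into three-dimensional contributions were studied in \cite{HLY,AH},
and the appearance of such polynomials in Schur indices in \cite{AMR}.

Section 6 gives counterexamples. Without a restriction on the $R$-charges,
the answer to Ardehali's question is no, even for asymptotically free
theories. We also show that the asymptotic formula conjectured in
\cite{A1,A2} for general theories can be wrong by an exponential factor.

\subsubsection*{Conventions}
We write $e(x)=\exp(2\pi\sqrt{-1}x)$. For real $x$, we let $\{x\}\in[0,1)$ be
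its fractional part, and put
\[
\vartheta(x)=\{x\}(1-\{x\}),\qquad x_+=\max(x,0).
\]
We take $\sgn(0)=1$. The Bernoulli polynomials $B_1(x)=x-\frac12$ and
$B_3(x)=x^3-\frac32x^2+\frac12x$ change sign under $x\mapsto1-x$.

A number $b>0$ is fixed throughout, and for $\beta>0$ we set
\[
p=\exp(-\beta b),\quad q=\exp(-\beta/b),\quad Q=b+1/b,\quad
\omega=\sqrt{-1}\,Q/2,\quad T=2\pi/\beta .
\]
All limits are as $\beta\to0^+$. The letter $\epsilon$ denotes a positive
constant which may change from line to line. This constant and all implied
constants may depend on $b$ and on the theory, but not on $\beta$ or on the
variables of integration.

\section{Asymptotics of the integrand}

The elliptic gamma function is
\[
\Gammae(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},
\]
and satisfies $\Gammae(pqz)=1/\Gammae(1/z)$. We let $\Gammah$ be the
hyperbolic gamma function \cite{Ruijsenaars} with periods
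$\omega_1=\sqrt{-1}\,b$ and $\omega_2=\sqrt{-1}/b$, normalized as in
\cite{Rains}. Thus for $0<\Im z<Q$,
\[
\Gammah(z)=\exp\Bigl(\mathrm{PV}\!\!\int_\R
\frac{e(zu)}{(e(\omega_1u)-1)(e(\omega_2u)-1)}\,\frac{du}u\Bigr).
\]
It extends meromorphically, with poles at $-j\omega_1-k\omega_2$ and zeros at
$2\omega+j\omega_1+k\omega_2$ for $j,k\ge0$, and
$\overline{\Gammah(z)}=\Gammah(-\bar z)$.

Let $r$ be a complex number with either $0<\Re r<2$ or $r=2$, and interpret
$(pq)^{r/2}$ as $\exp(-\beta Qr/2)$. Put
\begin{align*}
w_r&=(r-1)\omega,\qquad \kappa_r=\frac{Q^2-2-3Q^2(r-1)^2}{24},\\
D_r&=\exp\Bigl(-\frac{\pi^2Q(r-1)}{6\beta}
 +\frac{\beta}{48}\bigl(Q^3(r-1)^3-Q(Q^2-2)(r-1)\bigr)\Bigr),
\end{align*}
and define two cubic polynomials
\begin{align*}
R_r(x)&=T^2(x^3/6+x/12)+Tw_rx^2/2+\kappa_rx,\\
S_r(x)&=T^2B_3(x)/6+Tw_r(x^2-x)/2+\kappa_rB_1(x).
\end{align*}
Finally, for real $y$ let
\[
f_r(y)=\Gammah(r\omega+y)\,
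e\bigl(\tfrac12\sgn(y)(y^2/2+w_ry+\kappa_r)\bigr).
\]

We use three known facts. First, the asymptotics of the hyperbolic gamma
function \cite[Cor.~2.3]{Rains}, together with the absence of poles on the
line $r\omega+\R$, give
\begin{equation}\label{eq:f}
f_r(y)=1+O(\exp(-\epsilon|y|))\qquad(y\in\R).
\end{equation}
Second, Narukawa's product formula (\cite[Thm.~14]{Narukawa}; see
\cite[\S2]{Rains}) states, in our notation, that for $-1<x<1$,
\begin{equation}\label{eq:narukawa}
\Gammae((pq)^{r/2}e(x))
=D_r\,e(R_r(x))\,\Gammah(r\omega+Tx)\prod_{k\in\Z\setminus\{0\}}f_r(T(x+k)).
\end{equation}
Third, with $(p;p)=\prod_{k\ge1}(1-p^k)$, the transformation law of the
Dedekind eta function gives
\begin{equation}\label{eq:eta}
(p;p)(q;q)=TD_2\bigl(1+O(\exp(-\epsilon T))\bigr).
\end{equation}

\begin{lem}\label{lem:gamma}
For all real $x$,
\begin{equation}\label{eq:periodic}
\Gammae((pq)^{r/2}e(x))=D_r\,e(S_r(\{x\}))\prod_{k\in\Z}f_r(T(x+k)).
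\end{equation}
The product over $k$ is uniformly bounded. For fixed $\eta>0$, the product of
any collection of its factors with $|x+k|\ge\eta$ is uniformly
$1+O(\exp(-\epsilon T))$.
\end{lem}

\begin{proof}
Both sides are periodic, so we may suppose $0\le x<1$. Then
\eqref{eq:periodic} follows from \eqref{eq:narukawa} and the identity
\[
R_r(x)=S_r(x)+\tfrac12(T^2x^2/2+w_rTx+\kappa_r).
\]
The remaining claims follow by summing \eqref{eq:f} over $k$.
\end{proof}

Now let $G$ be a compact, connected, semisimple group of rank $n$. Passing to
a cover does not change the integrals below, so we take $G$ simply connected.
Write its maximal torus as $\ft/\Lambda$, with $\Lambda$ the coroot lattice,
so that weights are linear forms on $\ft$ which are integral on $\Lambda$.
Let $W$ be the Weyl group, and normalize Lebesgue measure so that
$\ft/\Lambda$ has volume $1$.

Suppose given finitely many irreducible representations $V_j$ of $G$, and
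numbers $r_j$ with $0<\Re r_j<2$. Let $\Omega$ be the multiset consisting of
a pair $(\lambda,r_j)$ for each weight $\lambda$ of each $V_j$, and a pair
$(\alpha,2)$ for each root $\alpha$. We call these data a {\em theory} if the
anomaly cancellation conditions
\begin{equation}\label{eq:anomaly}
\sum_{(\lambda,r)\in\Omega}\lambda(x)^3=0,\qquad
\sum_{(\lambda,r)\in\Omega}(1-r)\lambda(x)^2=0
\end{equation}
hold for all $x\in\ft$. For real $r_j$, the {\em $R$-charges}, this is the
definition in \cite[\S3]{A2}. The imaginary parts play the role of real
masses. The {\em index} of the theory and its {\em hyperbolic integral} are
\begin{align*}
I(\beta)&=\frac{(p;p)^n(q;q)^n}{|W|}\int_{\ft/\Lambda}
 \prod_{(\lambda,r)\in\Omega}\Gammae((pq)^{r/2}e(\lambda(x)))\,dx,\\
Z&=\frac1{|W|}\int_{\ft}
 \prod_{(\lambda,r)\in\Omega}\Gammah(r\omega+\lambda(\sigma))\,d\sigma .
\end{align*}
With $\Tr R^k=\dim G+\sum_j(r_j-1)^k\dim V_j$, the natural normalizing factor
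is
\[
D(\beta)=D_2^n\prod_{(\lambda,r)\in\Omega}D_r
=\exp\Bigl(-\frac{\pi^2Q}{6\beta}\Tr R
+\frac{\beta}{48}\bigl(Q^3\Tr R^3-Q(Q^2-2)\Tr R\bigr)\Bigr).
\]
For real $R$-charges, the {\em Cardy formula} of \cite{DK} is the assertion
that
\begin{equation}\label{eq:cardy}
\lim_{\beta\to0^+}\beta\log|I(\beta)|=-\frac{\pi^2Q}{6}\Tr R .
\end{equation}

The Rains function and its homogeneous counterpart are
\[
L(x)=\frac12\sum_{(\lambda,r)\in\Omega}(1-\Re r)\,\vartheta(\lambda(x)),
\qquad
L_0(x)=\frac12\sum_{(\lambda,r)\in\Omega}(1-\Re r)\,|\lambda(x)| .
\]
Since $\vartheta(y)=|y|-y^2$ for $|y|\le1$, it follows from
\eqref{eq:anomaly} that $L=L_0$ near the origin. We write $L_{\min}\le0$ for
the minimum of $L$, and $d$ for the dimension of the set where it is
attained.

\begin{cor}\label{cor:bound}
Uniformly in $x$,
\[
(p;p)^n(q;q)^n\prod_{(\lambda,r)\in\Omega}\Gammae((pq)^{r/2}e(\lambda(x)))
=O\bigl(T^nD(\beta)\exp(-\pi QTL(x))\bigr).
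\]
\end{cor}

\begin{proof}
The quantity $|e(S_r(\{y\}))|$ lies between two positive constant multiples
of $\exp(-\pi QT(1-\Re r)\vartheta(y)/2)$. Now apply Lemma \ref{lem:gamma}
and \eqref{eq:eta}.
\end{proof}

\begin{prop}\label{prop:conv}
The integral $Z$ converges absolutely if and only if $L_0(x)>0$ for all
$x\ne0$, that is, if and only if $L$ is positive on a punctured neighborhood
of the origin.
\end{prop}

\begin{proof}
By \eqref{eq:f}, $|\Gammah(r\omega+y)|$ is at most a constant times
$\exp(-\pi Q(1-\Re r)|y|/2)$. For $|y|\ge1$ it is also at least a positive
constant times this, as there are no zeros. So the integrand is
$O(\exp(-\pi QL_0(\sigma)))$, which gives sufficiency, and this bound is
attained up to a constant wherever $|\lambda(\sigma)|\ge1$ for all nonzero
$\lambda$ occurring in $\Omega$.

Suppose that $L_0(\sigma_0)\le0$ with $\sigma_0\ne0$. Choose a ball $U$ on
which all these $|\lambda|$ are at least $1$. For $s_0$ large, they remain at
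least $1$ on the tube $U+[s_0,\infty)\sigma_0$. The tube has infinite volume,
and $L_0$, being Lipschitz and homogeneous, is bounded above on it.
\end{proof}

\section{Inequalities on the alcove}

Choose a system of positive roots, with sum $2\rho$. The alcove
\[
A=\{x\in\ft:0\le\alpha(x)\le1\text{ for all }\alpha>0\}
\]
is a fundamental domain for $W\ltimes\Lambda$. As $L$ is invariant under this
group, it is enough to study it on $A$.

For a nonzero weight $\lambda$, let $m_j(\lambda)$ be its multiplicity in
$V_j$, and put
\[
c_\lambda=\frac14\sum_j(1-\Re r_j)\bigl(m_j(\lambda)+m_j(-\lambda)\bigr).
\]
With sums over $\lambda$ running over all nonzero weights, we then have
\begin{equation}\label{eq:Lc}
L(x)=\sum_\lambda c_\lambda\vartheta(\lambda(x))
 -\sum_{\alpha>0}\vartheta(\alpha(x)),\qquad
\sum_\lambda c_\lambda\lambda(x)^2=\sum_{\alpha>0}\alpha(x)^2 .
\end{equation}
Let $h(y)=\vartheta(y)+y^2$. On $[m,m+1]$, with $m\in\Z$, this equals
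$(2m+1)y-m(m+1)$. Thus $h$ is the convex piecewise linear function
interpolating $y^2$ at the integers, and
\begin{equation}\label{eq:h}
h(y)=|y|+2\sum_{m\ge1}(|y|-m)_+ .
\end{equation}
In particular $h(y)\ge y$, with equality exactly when $0\le y\le1$.

\begin{lem}\label{lem:alcove}
The function $L$ is piecewise linear, and satisfies
\[
L(x)\le F(x):=\sum_\lambda c_\lambda h(\lambda(x))-2\rho(x),
\]
with equality if and only if $x\in A$. For $x\in A$,
\begin{equation}\label{eq:LL0}
L(x)=L_0(x)+2\sum_\lambda c_\lambda\sum_{m\ge1}(|\lambda(x)|-m)_+ .
\end{equation}
\end{lem}

\begin{proof}
By the second identity in \eqref{eq:Lc}, we may replace $\vartheta$ by $h$ in
the first. Hence $L$ is piecewise linear, and
\[
F(x)-L(x)=\sum_{\alpha>0}\bigl(h(\alpha(x))-\alpha(x)\bigr).
\]
Each term is nonnegative, and all of them vanish precisely on $A$. On $A$ we
also have $L_0(x)=\sum_\lambda c_\lambda|\lambda(x)|-2\rho(x)$, so
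\eqref{eq:LL0} follows from \eqref{eq:h}.
\end{proof}

Call a theory {\em tame} if $c_\lambda\ge0$ for every $\lambda$ outside the
convex hull of the roots. Any theory with all $\Re r_j\le1$ is tame. The
condition places no restriction on the charges of trivial or adjoint
representations, or of the defining representation of a classical factor
$SU(N)$ or $Sp(N)$.

\begin{thm}\label{thm:local}
In a tame theory, $L\ge L_0$ on $A$. Consequently:
\begin{enumerate}
\item[(a)] If $L\ge0$ near the origin, then $L\ge0$ everywhere, and $d$ is
the dimension of the cone $\{L_0=0\}$.
\item[(b)] If $L>0$ on a punctured neighborhood of the origin, then $L>0$ at
every nonzero point of $\ft/\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\lambda$ is in the convex hull of the roots, then $|\lambda|\le1$ on $A$,
so $\lambda$ contributes nothing to the sum in \eqref{eq:LL0}. The remaining
terms are nonnegative. This proves the inequality.

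In case (a), $L_0\ge0$ everywhere by homogeneity, so $L\ge0$ on $A$. The zero
set of $L$ in $A$ is contained in $\{L_0=0\}$, while near the origin the two
zero sets coincide. They therefore have the same dimension. In case (b) we
have $L\ge L_0>0$ on $A\setminus\{0\}$.
\end{proof}

When all the $c_\lambda$ are nonnegative, we can say more. Consider the
zonotope and the Legendre transform
\[
\Sigma=\Bigl\{\sum_\lambda c_\lambda t_\lambda\lambda:
 -1\le t_\lambda\le1\Bigr\}\subset\ft^*,\qquad
h^*(t)=\sup_{y\in\R}(ty-h(y))=\max_{m\in\Z}(mt-m^2).
\]
By \eqref{eq:Lc}, the weights with $c_\lambda>0$ span $\ft^*$, so $\Sigma$
has dimension $n$.

\begin{thm}\label{thm:zonotope}
Suppose that every $c_\lambda\ge0$, as is the case if $\Re r_j\le1$ for all
nontrivial $V_j$. Then $L$ is convex on $A$, and
\begin{equation}\label{eq:LP}
L_{\min}=-\min\Bigl\{\sum_\lambda c_\lambda h^*(t_\lambda):
 t_\lambda\in\R,\ \sum_\lambda c_\lambda t_\lambda\lambda=2\rho\Bigr\}.
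\end{equation}
We have $L_{\min}=0$ if and only if $2\rho\in\Sigma$, and in that case $d$ is
the codimension of the smallest face of $\Sigma$ containing $2\rho$. In
particular, $Z$ converges absolutely if and only if $2\rho$ is interior to
$\Sigma$.
\end{thm}

\begin{proof}
The function $F$ of Lemma \ref{lem:alcove} is now convex on $\ft$. By that
lemma, its minimum is $L_{\min}$, and its minimizers are exactly the
minimizers of $L$ lying in $A$.

If $\sum_\lambda c_\lambda t_\lambda\lambda=2\rho$, the inequality
$h(y)\ge ty-h^*(t)$ gives $F(x)\ge-\sum_\lambda c_\lambda h^*(t_\lambda)$ for
all $x$. Conversely, $0$ is a subgradient of $F$ at a minimizer $x$. By the
sum rule for subgradients of finite convex functions, there are subgradients
$t_\lambda$ of $h$ at $\lambda(x)$ with
$\sum_\lambda c_\lambda t_\lambda\lambda=2\rho$. For these, the preceding
inequality is an equality. This proves \eqref{eq:LP}.

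We have $F(0)=0$, and near the origin
\[
F(x)=\sum_\lambda c_\lambda|\lambda(x)|-2\rho(x)
=\max_{\mu\in\Sigma}\,(\mu-2\rho)(x).
\]
By convexity, $F\ge0$ if and only if this expression is nonnegative for all
$x$, which is to say that $2\rho\in\Sigma$. The zero set of $F$ is then a
convex set which agrees near the origin with the normal cone of $\Sigma$ at
$2\rho$. The dimension of that cone is the stated codimension. The last claim
follows from Proposition \ref{prop:conv} and Theorem \ref{thm:local}(b).
\end{proof}

\begin{rem}
Take $G=SU(2)$ with one four-dimensional representation of charge $3/5$, and
identify weights with integers, so that $2\rho=2$. Then
$c_{\pm1}=c_{\pm3}=1/5$, and $\Sigma=[-8/5,8/5]$ does not contain $2\rho$.
The minimum in \eqref{eq:LP} is attained at $t_{\pm1}=\pm1$,
$t_{\pm3}=\pm4/3$, which recovers the value $L_{\min}=L(1/3)=-2/15$ found in
\cite{A1}.
\end{rem}

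For unitary quivers the answer depends only on the ranks.

\begin{cor}\label{cor:quiver}
Let $G=\prod_aSU(N_a)$, where $N_a=1$ is allowed. Suppose that each $V_j$ is
trivial, or the adjoint representation of a factor, or of the form
$\C^{N_a}\otimes(\C^{N_{a'}})^*$ with $a\ne a'$ and $\Re r_j<1$. Suppose also
that the graph with an edge $aa'$ for each representation of the last kind is
connected. Then $L_{\min}=0$ and $d=\gcd_a(N_a)-1$.
\end{cor}

\begin{proof}
The theory is tame. Let $x_{a,i}$ be the usual coordinates on the $a$th
factor, let $\Phi_a(u)=\#\{i:x_{a,i}\le u\}/N_a$, and put
$\Delta_a=\sum_{i<k}|x_{a,i}-x_{a,k}|$. Writing each distance as the measure
of the set of $u$ separating the two points, we obtain the standard formula
for the energy distance (see \cite{SR}):
\[
\sum_{i,k}|x_{a,i}-x_{a',k}|
-\frac{N_{a'}}{N_a}\Delta_a-\frac{N_a}{N_{a'}}\Delta_{a'}
=N_aN_{a'}\int_\R(\Phi_a-\Phi_{a'})^2\,du .
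\]
For $N_a\ge2$, the quadratic condition in \eqref{eq:anomaly} on the $a$th
factor reads
\[
\sum_{\text{edges }aa'}(1-r_j)\frac{N_{a'}}{2N_a}
=1-\sum_{\text{adjoints at }a}(1-r_j).
\]
Combining the two gives
\[
L_0(x)=\frac12\sum_{\text{edges }aa'}(1-\Re r_j)N_aN_{a'}
\int_\R(\Phi_a-\Phi_{a'})^2\,du .
\]
This is nonnegative, and vanishes exactly when all the $\Phi_a$ coincide.
Their common value is then the distribution function of $\gcd_a(N_a)$ real
numbers, arbitrary except that they sum to $0$. Now apply Theorem
\ref{thm:local}(a).
\end{proof}

\section{Hyperbolic limits}

We follow the method of \cite[\S4]{Rains}: discard the part of the torus on
which the integrand is exponentially small, and replace the elliptic gamma
functions by hyperbolic ones on the rest. For use in Section 6, we allow
minima at arbitrary central elements.

A point $\xi\in\ft/\Lambda$ is central when $\alpha(\xi)\in\Z$ for all roots
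$\alpha$. There are finitely many such points. If $\xi$ is central, the
number $\theta_j=\{\lambda(\xi)\}$ is the same for all weights $\lambda$ of
$V_j$. Writing $K_j(\sigma)$ for the sum of $\lambda(\sigma)^2$ over those
weights, we put
\begin{align*}
C_\xi&=e\Bigl(\sum_{j:\,\theta_j\ne0}\dim(V_j)\,S_{r_j}(\theta_j)\Bigr),\\
Z_\xi&=\frac1{|W|}\int_\ft
 e\Bigl(\frac12\sum_{j:\,\theta_j\ne0}B_1(\theta_j)K_j(\sigma)\Bigr)
 \prod_{\substack{(\lambda,r)\in\Omega\\ \lambda(\xi)\in\Z}}
 \Gammah(r\omega+\lambda(\sigma))\,d\sigma .
\end{align*}
Thus $C_0=1$ and $Z_0=Z$, and in general $C_\xi=O(\exp(-\pi QTL(\xi)))$.

\begin{thm}\label{thm:central}
Suppose that the set $X$ of minimizers of $L$ on $\ft/\Lambda$ consists of
central points. Then each $Z_\xi$ with $\xi\in X$ converges absolutely, and
\[
\frac{I(\beta)}{D(\beta)}=\sum_{\xi\in X}C_\xi Z_\xi
+O\bigl(\exp(-\pi QTL_{\min}-\epsilon T)\bigr).
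\]
\end{thm}

\begin{proof}
Choose a ball $U$ about $0\in\ft$ so small that the sets $\xi+U$, $\xi\in X$,
are disjointly embedded in $\ft/\Lambda$, and that on $U$ every $|\lambda|$
is at most $\frac12$, and at most $\frac12\min(\theta_j,1-\theta_j)$ for each
nonzero $\theta_j$ that occurs. Outside these sets
$L\ge L_{\min}+\epsilon$. By Corollary \ref{cor:bound}, that part of the
integral is absorbed in the error term.

Fix $\xi\in X$ and let $y\in U$. Since $G$ is semisimple, the weights of each
$V_j$ sum to $0$, as do the roots. For $\theta=\theta_j\ne0$ and
$s=\lambda(y)$ we have
$\vartheta(\theta+s)=\vartheta(\theta)+(1-2\theta)s-s^2$, while
$\vartheta(s)=|s|-s^2$. Hence, by \eqref{eq:anomaly},
\[
L(\xi+y)=L(\xi)+L_\xi(y),\qquad
L_\xi(y):=\frac12\sum_{\substack{(\lambda,r)\in\Omega\\ \lambda(\xi)\in\Z}}
(1-\Re r)|\lambda(y)| .
\]
As $\xi$ is an isolated minimizer and $L_\xi$ is homogeneous,
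$L_\xi(\sigma)\ge\epsilon|\sigma|$ on $\ft$. By \eqref{eq:f}, the integrand
of $Z_\xi$ is $O(\exp(-\pi QL_\xi(\sigma)))$, and so decays exponentially.

At the point $\xi+y$, use \eqref{eq:narukawa} for the factors with
$\lambda(\xi)\in\Z$, and \eqref{eq:periodic} for the others. Up to a uniform
relative error $O(\exp(-\epsilon T))$, these factors are respectively
\[
D_r\,e(R_r(s))\,\Gammah(r\omega+Ts)\qquad\text{and}\qquad
D_r\,e(S_r(\theta+s)),
\]
where again $s=\lambda(y)$. We sum the exponents over $\Omega$, one power of
$s$ at a time. The coefficient of $s^3$ is $T^2/6$ in both cases, so these
terms cancel by \eqref{eq:anomaly}. The coefficient of $s^2$ is $Tw_r/2$ in
the first case, and $Tw_r/2+T^2B_1(\theta)/2$ in the second. The terms
involving $w_r$ cancel by \eqref{eq:anomaly}, and the others give the
Gaussian factor of $Z_\xi$ at $\sigma=Ty$. The linear terms cancel within
each $V_j$ and among the roots. The constant terms give $C_\xi$.

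We now substitute $\sigma=Ty$, which absorbs the factor $T^n$ coming from
\eqref{eq:eta}. The contribution of $\xi+U$ to $I(\beta)/D(\beta)$ is then
$C_\xi$ times the part of $Z_\xi$ over $TU$, with the integrand multiplied by
$1+O(\exp(-\epsilon T))$. Because the integrand decays exponentially, this
equals $C_\xi(Z_\xi+O(\exp(-\epsilon T)))$.
\end{proof}

\begin{cor}\label{cor:limit}
Suppose that a theory is tame; for instance, suppose that $\Re r_j\le1$ for
all $j$. If its hyperbolic integral $Z$ converges absolutely, then
\[
I(\beta)=D(\beta)\bigl(Z+O(\exp(-\epsilon/\beta))\bigr).
\]
If moreover the $R$-charges are real, the Cardy formula \eqref{eq:cardy}
holds if and only if $Z\ne0$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:conv} and Theorem \ref{thm:local}(b), we have
$X=\{0\}$.
\end{proof}

\begin{rem}
This applies to every quiver in Corollary \ref{cor:quiver} whose ranks have
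no common factor, whether or not it is chiral.
\end{rem}

\section{Non-chiral limits}

We call a theory {\em non-chiral} if its $R$-charges are real and $\Omega$ is
invariant under $(\lambda,r)\mapsto(-\lambda,r)$. The integrand of $I$ is
then nonnegative, and we can find the asymptotics wherever the minima of $L$
may lie. We need the following form of Laplace's method.

\begin{lem}\label{lem:laplace}
Let $A\subset\R^n$ be a compact convex polytope with nonempty interior, and
let $M$ be a continuous piecewise linear function on $A$ whose minimum is
$0$, attained on a set of dimension $d$. Let $\ell_1,\dots,\ell_N$ be
nonconstant affine functions. Let $g_1,\dots,g_N$ be continuous and positive
on $\R\setminus\{0\}$, with $g_i(y)=1+O(\exp(-\epsilon|y|))$ there. Then as
$T\to\infty$,
\[
T^n\int_A\exp(-TM(x))\prod_{1\le i\le N}g_i(T\ell_i(x))\,dx
=P(T)+O(\exp(-\epsilon T)),
\]
where $P$ is a polynomial of degree $d$ with positive leading coefficient.
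\end{lem}

\begin{proof}
Triangulate $A$ so that on each simplex $M$ is affine and no $\ell_i$ changes
sign. On a simplex with vertices $v_0,\dots,v_n$, write
$x=T^{-1}\sum_ks_kv_k$, with $s_k\ge0$ and $\sum_ks_k=T$. Then $T^n\,dx$ is a
constant multiple of Lebesgue measure in any $n$ of the $s_k$, and the
integrand becomes
\[
\exp\Bigl(-\sum_kM(v_k)s_k\Bigr)
\prod_ig_i\Bigl(\sum_k\ell_i(v_k)s_k\Bigr),
\]
which does not involve $T$.

Write $g_i=1+(g_i-1)$ and expand the product. Let $H$ be the term in which
$g_i-1$ is chosen for $i$ in a set $J$. Let $K$ be the set of $k$ for which
$M(v_k)>0$, or $\ell_i(v_k)\ne0$ for some $i\in J$. Then $H$ depends only on
$s_K=(s_k)_{k\in K}$. Moreover, since for each $i$ the nonzero $\ell_i(v_k)$
have a common sign,
\[
H(s_K)=O(\exp(-\epsilon|s_K|)),\qquad |s_K|:=\sum_{k\in K}s_k .
\]
Put $m=n+1-|K|$. If $m=0$, then $|s_K|=T$, and the integral of $H$ is
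exponentially small. Otherwise, integrating out the other variables gives
\[
\int_{|s_K|\le T}H(s_K)\frac{(T-|s_K|)^{m-1}}{(m-1)!}\,ds_K .
\]
Extending this integral to the whole positive orthant changes it by an
exponentially small amount, and yields a polynomial in $T$ of degree at most
$m-1$. The $m$ vertices outside $K$ span a face on which $M=0$, so
$m-1\le d$. This proves the formula, with $\deg P\le d$.

The zero set of $M$ is a union of faces of the triangulation, so some simplex
has $d+1$ vertices at which $M=0$. In that simplex, consider the region where
$s_k\ge1$ for those vertices, and $1\le s_k\le2$ for the others. For large
$T$ its measure is at least a positive constant times $T^d$. On it, $TM$ is
bounded and each $|T\ell_i|$ is bounded away from $0$, so the integrand is
bounded below by a positive constant. As the integrand is nonnegative
elsewhere, the coefficient of $T^d$ in $P$ is positive.
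\end{proof}

\begin{thm}\label{thm:poly}
For every non-chiral theory there is a polynomial $P$ of degree $d$, with
positive leading coefficient, such that
\[
I(\beta)=D(\beta)\exp\Bigl(-\frac{2\pi^2Q}{\beta}L_{\min}\Bigr)
\Bigl(P(2\pi/\beta)+O(\exp(-\epsilon/\beta))\Bigr).
\]
\end{thm}

\begin{proof}
By \eqref{eq:narukawa}, each pair $(0,r)\in\Omega$ contributes
$D_r\Gammah(r\omega)(1+O(\exp(-\epsilon T)))$. The nonzero constant
$\Gammah(r\omega)$ is positive, since $\Gammae((pq)^{r/2})$ and $D_r$ are.
Match each remaining $(\lambda,r)$ with a copy of $(-\lambda,r)$. For
$y\notin\Z$, the terms in $B_1$ and $B_3$ cancel from
$S_r(\{y\})+S_r(\{-y\})$, and \eqref{eq:periodic} gives
\[
\Gammae((pq)^{r/2}e(y))\,\Gammae((pq)^{r/2}e(-y))
=D_r^2\exp(-\pi QT(1-r)\vartheta(y))\prod_{k\in\Z}g_r(T(y+k)),
\]
where
\[
g_r(y)=f_r(y)f_r(-y)=|\Gammah(r\omega+y)|^2\exp(\pi Q(1-r)|y|)
\qquad(y\ne0).
\]
This function satisfies the hypotheses of Lemma \ref{lem:laplace}.

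By symmetry we may replace $|W|^{-1}\int_{\ft/\Lambda}$ by $\int_A$. Only
finitely many of the affine functions $\lambda+k$ vanish somewhere on $A$.
The others are uniformly bounded away from $0$ there, and by Lemma
\ref{lem:gamma} contribute a factor $1+O(\exp(-\epsilon T))$. Since the
integrand is nonnegative, this is also the relative error in the integral.
The theorem now follows from \eqref{eq:eta} and Lemma \ref{lem:laplace}, with
$M=\pi Q(L-L_{\min})$.
\end{proof}

Together with Theorems \ref{thm:local} and \ref{thm:zonotope} and Corollary
\ref{cor:limit}, this gives the following criteria.

\begin{cor}
A tame non-chiral theory satisfies the Cardy formula if and only if
$L_0\ge0$. The ratio $I(\beta)/D(\beta)$ has a finite limit if and only if
$Z$ converges, and the limit is then $Z$.
\end{cor}

\begin{cor}
Suppose that a non-chiral theory has $r_j\le1$ for all nontrivial $V_j$.
\begin{enumerate}
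\item[(a)] If $2\rho$ is interior to $\Sigma$, then $I(\beta)/D(\beta)$
converges exponentially fast to $Z>0$.
\item[(b)] If $2\rho$ is in the relative interior of a face of $\Sigma$ of
codimension $d\ge1$, then $I(\beta)/D(\beta)$ is a polynomial of degree $d$
in $1/\beta$, up to an exponentially small error.
\item[(c)] If $2\rho\notin\Sigma$, then the Cardy formula fails, and
$\beta\log(I(\beta)/D(\beta))$ tends to the positive number
$-2\pi^2QL_{\min}$, with $L_{\min}$ given by \eqref{eq:LP}.
\end{enumerate}
\end{cor}

\section{Counterexamples}

We first show that tameness cannot be dropped. A theory is {\em
asymptotically free} if $\sum_jK_j(x)<3\sum_\alpha\alpha(x)^2$ for $x\ne0$,
the second sum being over all roots. On a factor $SU(2)$ we use the
coordinate $x$ for which the roots are $\pm2x$, so that the alcove is
$[0,\frac12]$. The representations of dimensions $2$, $3$ and $4$ then have
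$K(x)=2x^2$, $8x^2$ and $20x^2$.

\begin{thm}\label{thm:counter}
There are non-chiral theories, including an asymptotically free one, in which
$L$ is positive on a punctured neighborhood of the origin but $L_{\min}<0$.
For these theories $Z$ converges absolutely, and yet the Cardy formula fails.
\end{thm}

\begin{proof}
For an example of rank one, take $G=SU(2)$, with three adjoint
representations of charge $1/2$ and one four-dimensional representation of
charge $6/5$. The quadratic condition in \eqref{eq:anomaly} reads $12-4-8=0$,
and the cubic condition holds by symmetry. By \eqref{eq:LL0}, on the alcove
\[
L(x)=\tfrac15x-\tfrac25(3x-1)_+ .
\]
This is positive for $0<x\le1/3$, and equals $-1/10$ at $x=1/2$.

For an asymptotically free example, take $G=SU(2)^4$, with coordinates
$x_0,\dots,x_3$, and the following representations, where $1\le i\le3$.
\[
\begin{array}{l|c|c}
\text{weights}&\text{copies}&\text{charge}\\ \hline
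\pm x_1\pm x_2\pm x_3&1&6/5\\
0,\ \pm2x_i&1\text{ for each }i&1/10\\
\pm x_0\pm x_i&1\text{ for each }i&2/5\\
\pm x_0&2&4/5
\end{array}
\]
In the quadratic condition, the coefficient of $x_0^2$ is
$\frac{36}5+\frac45-8=0$, and that of $x_i^2$ is
$-\frac85+\frac{36}5+\frac{12}5-8=0$. The corresponding coefficients in
$\sum_jK_j$ are $16$ and $20$, both less than $24$. For $x_0\ge0$ and
$x_1\ge x_2\ge x_3\ge0$, which by symmetry is no restriction, we find
\[
L_0(x)=\tfrac15x_0+\tfrac35\sum_{1\le i\le3}|x_i-x_0|
-\tfrac25(x_1-x_2-x_3)_+ .
\]
Since $(x_1-x_2-x_3)_+\le x_1-x_2\le\sum_i|x_i-x_0|$, this is positive for
$x\ne0$. At the point $(\frac12,\frac12,\frac12,\frac12)$, only the first and
last rows of the table contribute to $L$, and they give
$-\frac15+\frac1{10}=-\frac1{10}$.

The last assertion follows from Proposition \ref{prop:conv} and Theorem
\ref{thm:poly}.
\end{proof}

\begin{rem}
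These are theories in the sense of \cite{A2}. We do not claim that the
charges are those of a superconformal fixed point.
\end{rem}

\begin{rem}
In the examples of \cite{DH}, the origin was a minimum of $L$ precisely when
$\Tr R\le0$. This does not follow from anomaly cancellation, even with
charges less than $1$. Take $SU(2)$ with one four-dimensional representation
of charge $17/25$ and two two-dimensional ones of charge $3/5$. Then
$\Sigma=[-52/25,52/25]$ contains $2\rho=2$ in its interior, but
$\Tr R=3/25>0$.
\end{rem}

Finally, we turn to general theories with real $R$-charges. It was
conjectured in \cite{A1} (see \cite[\S1]{A2}) that
\begin{equation}\label{eq:conj}
\log I(\beta)=-\frac{\pi^2Q}{6\beta}\Tr R
+\log\Bigl(T^n\int_{\ft/\Lambda}
 \exp\bigl(-\pi QTL(x)+\sqrt{-1}\,\Theta(x)\bigr)\,dx\Bigr)+O(1),
\end{equation}
where $\Theta(x)=\frac13\pi T^2\sum_{(\lambda,r)\in\Omega}
B_3(\{\lambda(x)\})$. This formula leaves out the bounded phases
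$e(\kappa_rB_1)$ in \eqref{eq:periodic}, and these can make the contributions
of different minima cancel.

\begin{thm}
For every $b>0$ there is a theory with $G=SU(3)$ for which $|I(\beta)|$ is
exponentially smaller than \eqref{eq:conj} predicts.
\end{thm}

\begin{proof}
Let $0<s<1$. Take four copies of $\C^3$ with charge $1+s$, four copies of its
dual with charge $1$, and two adjoint representations with charge
$\frac12-\frac s3$. The weights, taken without their charges, are symmetric
under $\lambda\mapsto-\lambda$. So the cubic condition holds, and $\Theta=0$.
The quadratic condition reads $-4s+(6+4s)-6=0$.

The alcove is given by $x_1\ge x_2\ge x_3\ge x_1-1$ and $x_1+x_2+x_3=0$.
Every weight has absolute value at most $1$ on it, so by \eqref{eq:LL0},
\[
L(x)=L_0(x)=\tfrac43s(x_1-x_3)-4s\max(x_1,-x_3).
\]
This is the minimum of two affine functions. Each of them equals $-4s/3$ at
one of the vertices
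\[
\xi=(\tfrac23,-\tfrac13,-\tfrac13),\qquad
\xi'=(\tfrac13,\tfrac13,-\tfrac23),
\]
and vanishes at the other two vertices of the alcove. Hence
$L_{\min}=-4s/3$, attained only at the central points $\xi$ and $\xi'$, and
Theorem \ref{thm:central} applies.

At $\xi$ we have $\theta=2/3$ on $\C^3$ and $\theta=1/3$ on its dual, and at
$\xi'$ these values are interchanged. The Gaussian factors are therefore
trivial, and $Z_\xi=Z_{\xi'}$. In $C_\xi$ and $C_{\xi'}$ the terms in $B_3$
cancel, while those in $B_1$ give
$\pm2(\kappa_{1+s}-\kappa_1)=\mp Q^2s^2/4$. Thus
\[
I(\beta)=D(\beta)\exp(-\pi QTL_{\min})
\Bigl(2\cos(\pi Q^2s^2/2)\,Z_\xi+O(\exp(-\epsilon T))\Bigr).
\]
Now take $s=1/Q\le1/2$, so that the cosine vanishes. On the other hand,
$\Theta=0$ and $L$ is Lipschitz, so the argument of the logarithm on the
right of \eqref{eq:conj} is at least a positive constant times
$\exp(-\pi QTL_{\min})$.
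\end{proof}

\end{document}
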